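\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\Divc}{\widehat{\underline{\mathrm{Div}}}_X}
\newcommand{\Divor}{\underline{\mathrm{Div}}^{0,\mathrm{red}}_X}
\newcommand{\Picor}{\Pic^{0,\mathrm{red}}_X}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\FD}{\sF_{X,D}}
\newcommand{\FDor}{\sF^{0,\mathrm{red}}_{X,D}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Lin}{\mathbb{L}}
\newcommand{\Mr}{\mathsf{Mr}}
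\newcommand{\PP}{\mathrm{P}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\Ver}{\mathrm{V}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\filf}{\mathrm{fil}^{\Fr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\kb}{\overline{k}}
\newcommand{\phe}{\varphi}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of the\\ Albanese variety with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be an effective divisor on a smooth proper variety $X$ over a perfect
field. Russell proved that the rational maps of modulus $\leq D$ from $X$ to
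torsors under commutative algebraic groups admit a universal object, and he
determined its dual 1-motive. We give a short proof of both assertions in all
characteristics.

The main point is that if a rational map generates its target, then the Cartier
dual of the affine part of the target embeds into the relative Cartier divisors
of $X$. This takes the place of the duality theorem for 1-motives with
unipotent part.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

By the theory of Rosenlicht and Serre \cite{Se3}, the maps of modulus $\leq D$
from a curve to commutative algebraic groups all factor through one group, the
generalized Jacobian. Russell \cite{Ru2} extended this to a smooth proper
variety $X$ of any dimension over a perfect field, using the modulus defined in
\cite{KR2}. He also described the universal group as the dual of an explicit
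1-motive. Characteristic $0$ had been treated in \cite{Ru1} and \cite{KR1}.

Related universal groups, for classes of maps defined by differential forms,
id\`ele classes or 0-cycles, are constructed in \cite{FW}, \cite{On}, \cite{BK}
and \cite{BMS}. The usual tool for such problems is Serre's criterion
\cite{Se1}. It derives existence from a bound on the dimension, but does not
identify the dual.

The proof in \cite{Ru2} starts from a duality theorem,
$\mathrm{Ext}^1(A,L)\cong\Hom(L^\vee,A^\vee)$, which rests on two spectral
sequences and on the vanishing of $\underline{\mathrm{Ext}}^1(L^\vee,\Gm)$
\cite[Lem.~1.14, Thm.~1.19]{Ru2}. Duality gives the group, a reduction of
structure group gives the map, and a comparison of bundles gives universality.
The necessary finiteness comes from the cohomology of certain
Frobenius-saturated sheaves of Witt vectors \cite[Prop.~3.15]{Ru2}.

Here we prove the main theorem \cite[Thm.~0.2]{Ru2} without these steps, and
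obtain \cite[Thm.~0.1]{Ru2} on the way. The universal group is the subgroup
generated by $X$ in a Weil restriction. The graph of the required homomorphism
is the subgroup generated by $X$ in a product. Finiteness follows by descent on
the order of poles. We do not revisit the applications of the theorem to Chow
groups and class field theory.

\subsection{Leitfaden}

Throughout, $k$ is a perfect field and $X$ is a smooth, proper, geometrically
connected $k$-variety with function field $K$. Group schemes and formal groups
are commutative. A \emph{group}, without further qualification, is a smooth
connected algebraic $k$-group, and a \emph{torsor} is a torsor under a group.

\medskip
\textbf{Section \ref{s1}} recalls Cartier duality and the 1-motive
$[L^\vee\to A^\vee]$ dual to a group with affine part $L$ and abelian quotient
$A$.

\medskip
\textbf{Section \ref{s2}} concerns the homomorphism $\tau_\phe$ from $L^\vee$
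to relative Cartier divisors that records the poles of a rational map $\phe$.
The maps with $\im\tau_\phe\subset\sF$ form a category $\Mr_\sF(X)$.

\begin{theorem}\label{A}
Let $\sF$ be a dual-algebraic formal subgroup of $\Divor$. Then $\Mr_\sF(X)$
has a universal object $X\dra\Alb^{(1)}_\sF(X)$. The group $\Alb^{(0)}_\sF(X)$
acting on this torsor is dual to the 1-motive $[\sF\to\Picor]$ given by the
class map. In particular it is an extension of $\Alb(X)$ by $\sF^\vee$.
\end{theorem}

The key is Proposition \ref{key}: $\tau_\phe$ is injective as soon as $\phe$
generates its target. The transformation $\tau_\phe$ and the rational map
attached to a relative divisor are due to Russell (\cite{Ru1},
\cite[Lem.~2.7]{Ru2}, \cite{Ru3}). He observed that $\tau_\phe$ is injective
for universal $\phe$, and he used injectivity to deduce generation
\cite[proof of Thm.~2.16]{Ru2}; we argue in the opposite direction. The use of
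the subgroup generated by a pair of maps goes back to Serre \cite{Se1}.

\medskip
\textbf{Section \ref{s3}} treats the category $\Mr(X,D)$ of rational maps from
$X$ to torsors of modulus $\leq D$, and Russell's formal groups $\FD$ and
$\FDor$ (Definitions \ref{defmod} and \ref{defF}).

\begin{theorem}[Main theorem]\label{B}
Let $D$ be any effective divisor on $X$. Then $\FDor$ is dual-algebraic, and
$\Mr(X,D)$ has a universal object $X\dra\Alb^{(1)}(X,D)$. The group
$\Alb^{(0)}(X,D)$ acting on this torsor is dual to the 1-motive
$[\FDor\to\Picor]$.
\end{theorem}

For finiteness we bound Witt vectors modulo Frobenius by differential forms, an
idea of Serre \cite[\S7]{Se2} that is used locally in \cite[\S4]{KR2}. The
descent that follows is modelled on the proof of the Mordell--Weil theorem.

\section{1-motives}\label{s1}

\subsection{Algebraic groups and formal groups}

We use the following standard facts (\cite[I, II]{Dm},
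\cite[$\mathrm{VII_B}$]{SGA3}). A formal group is a functor from finite
$k$-algebras to abelian groups that commutes with finite limits. Formal groups
form an abelian category. It is anti-equivalent to the category of affine group
schemes by Cartier duality, $L^\vee(R)=\Hom_R(L_R,\Gm)$. Thus closed immersions
are dual to epimorphisms, and the formal subgroups of $L^\vee$ are the duals of
the quotients of $L$. A formal group $\sF$ is \emph{dual-algebraic} if
$\sF^\vee$ is of finite type. This property passes to subgroups and quotients.

For a finite $k$-algebra $S$, let $\Lin_S$ be the affine group
$R\mapsto(R\otimes S)^*$. By adjunction $\Hom(L,\Lin_S)=L^\vee(S)$. Let
$\iota\in\Lin_S^\vee(S)$ correspond to the identity.

\begin{lemma}\label{LS}
{\rm(a)} A homomorphism from $\Lin_S^\vee$ to a formal group $\sF$ is
determined by its value at $\iota$.

{\rm(b)} Every affine group scheme $L$ of finite type is a closed subgroup of
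some $\Lin_S$.
\end{lemma}

\begin{proof}
(a) Evaluation at $\iota$ is the bijection
$\Hom(\Lin_S^\vee,\sF)=\Hom(\sF^\vee,\Lin_S)=\sF(S)$.

(b) Choose a finite-dimensional subcoalgebra $C\subset\sO(L)$ containing
algebra generators, and let $S$ be its dual algebra. The inclusion of $C$ is a
group-like element of $\sO(L)\otimes S$, that is, a homomorphism $L\to\Lin_S$.
Its coordinates span $C$. So it is a monomorphism, hence a closed immersion.
\end{proof}

\subsection{The dual of an algebraic group}

By Chevalley's theorem a group $G$ is, uniquely and functorially, an extension
of an abelian variety $A$ by an affine group $L$, its \emph{affine part}. By
the Barsotti--Weil formula \cite[III.18]{Oo}, passing to the underlying
$\Gm$-torsor identifies $\mathrm{Ext}^1_R(A_R,\Gm)$ with $A^\vee(R)$. Push-out
therefore defines a homomorphism
\[ \Phi(G):L^\vee\to A^\vee,\qquad \lambda\mapsto\lambda_*G . \]
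As in \cite{Ru2}, the dual of $G$ is the 1-motive $[L^\vee\to A^\vee]$ given by
$\Phi(G)$. We say that $G$ is \emph{dual to} any 1-motive isomorphic to this
one.

\begin{remark}
One can also read ``dual'' in the other direction, as saying that $G$
represents $\mathcal E=\underline{\mathrm{Ext}}^1([L^\vee\to A^\vee],\Gm)$.
This follows from the usual construction with the Poincar\'e biextension
$\mathcal P$ on $A\times A^\vee$ (cf.\ \cite[10.2]{Dl}). A section of
$\mathcal E$ is an extension of $A^\vee$ by $\Gm$ with a splitting over
$L^\vee$, so $0\to L\to\mathcal E\to A$ is exact. As
$\lambda_*G=\mathcal P|_{A\times\Phi(G)(\lambda)}$, a point $g$ of $G$ above
$a\in A$ splits $\mathcal P|_{a\times A^\vee}$ over $L^\vee$ by
$\lambda\mapsto\lambda_*g$. The resulting homomorphism $G\to\mathcal E$ is the
identity on $L$ and on $A$. It is an isomorphism because $G\to A$ is onto.
\end{remark}

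\section{Universal rational maps}\label{s2}

\subsection{Relative Cartier divisors}

Let $\sK_X$ be the constant sheaf $K$. For a finite $k$-algebra $R$, the group
of Cartier divisors on $X_R$ is
\[ \Divc(R)=\Gamma\bigl(X,(\sK_X\otimes R)^*/(\sO_X\otimes R)^*\bigr). \]

\begin{lemma}
$\Divc$ is a formal group.
\end{lemma}

\begin{proof}
Finite limits commute with global sections and can be tested on stalks. So it
suffices to treat $R\mapsto(K\otimes R)^*/(\sO\otimes R)^*$ for
$\sO=\sO_{X,x}$. Write $R=R_\red\oplus\fn$ with $\fn$ the nilradical. The
functor splits into two factors. The first is the \'etale formal group given by
the Galois module of divisors of $\sO\otimes\kb$. The second is
$(1+K\otimes\fn)/(1+\sO\otimes\fn)$. Choose a $k$-linear complement $C$ of
$\sO$ in $K$. By induction on the powers of $\fn$, each class has exactly one
representative in $1+C\otimes\fn$. The functor $R\mapsto C\otimes\fn$ commutes
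with finite limits.
\end{proof}

We write $\Divor\subset\Divc$ for the inverse image of the Picard variety
$\Picor$ under the class map $\cl:\Divc\to\Pic_X$.

\subsection{Categories of rational maps to torsors}

\subsubsection{Induced transformation}

\begin{definition}
A \emph{principal part} with values in an affine group $L$ is an element of
\[ \PP(L)=\Gamma\bigl(X,L(\sK_X)/L(\sO_X)\bigr). \]
For $\ell\in\PP(L)$ let $\tau_\ell:L^\vee\to\Divc$ be the homomorphism
$\lambda\mapsto\lambda(\ell)$. Its image is a dual-algebraic formal group,
denoted by $\sF(\ell)$.
\end{definition}

\begin{lemma}\label{formal}
Let $\ell\in\PP(L)$ and $\ell'\in\PP(L')$, and let $f:L\to L'$ be a
homomorphism.
\begin{itemize}
\item[\rm(a)] $\tau_{f\ell}=\tau_\ell\circ f^\vee$. Hence
$\sF(f\ell)\subset\sF(\ell)$, with equality if $f$ is a closed immersion.
\item[\rm(b)] The pair $(\ell,\ell')\in\PP(L\times L')$ has
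$\sF(\ell,\ell')=\sF(\ell)+\sF(\ell')$.
\item[\rm(c)] $\tau_\ell$ determines $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) and (b) are immediate. For (c) embed $L$ in $\Lin_S$. Then
$\PP(L)\subset\PP(\Lin_S)=\Divc(S)$, and $\ell=\tau_\ell(\iota|_L)$.
\end{proof}

From here until No.~\ref{descent} the field $k$ is algebraically closed. A
torsor is then a group, and a homomorphism of torsors is a homomorphism of
groups followed by a translation. We use three classical facts (\cite[II]{Lg},
\cite[Thm.~3.3]{Gr}). Rational maps from $X$ to abelian varieties are
morphisms. There is a universal one, $\alb:X\to\Alb(X)$. Finally,
$\alb^*:\Alb(X)^\vee\to\Picor$ is an isomorphism.

Let $\phe:X\dra G$ be a rational map to a group with affine part $L$, and let
$\ol\phe:X\to A=G/L$ be the induced morphism. Since $L$ is a successive
extension of copies of $\Gm$ and $\Ga$, the morphism $\ol\phe$ has regular
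lifts $g$ to $G$, Zariski locally on $X$. The differences $\phe-g\in L(K)$ glue
to a principal part $\ell_\phe\in\PP(L)$. It is functorial in $G$, is unchanged
by translations, and vanishes if and only if $\phe$ is a morphism. Put
\[ \tau_\phe=\tau_{\ell_\phe},\qquad \sF(\phe)=\sF(\ell_\phe). \]

\begin{lemma}\label{class}
For $\lambda\in L^\vee(R)$, the divisor of the rational section $\lambda_*\phe$
of the $\Gm$-torsor $\ol\phe^*\lambda_*G$ on $X_R$ is $\tau_\phe(\lambda)$.
Hence $\cl\circ\,\tau_\phe=\ol\phe^*\circ\Phi(G)$ and $\sF(\phe)\subset\Divor$.
\end{lemma}

\begin{proof}
The sections $\lambda_*g$ trivialize the torsor locally, and
$\lambda_*\phe=\lambda(\phe-g)\cdot\lambda_*g$. As $A^\vee$ is reduced and
connected, $\ol\phe^*$ maps it into $\Picor$.
\end{proof}

\subsubsection{The categories}

\begin{definition}
A morphism from $\phe:X\dra P$ to $\psi:X\dra Q$ is a homomorphism of torsors
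$h:P\to Q$ with $\psi=h\circ\phe$. For a formal subgroup $\sF\subset\Divc$, the
maps with $\sF(\phe)\subset\sF$ form the category $\Mr_\sF(X)$. A
\emph{universal object} is an initial object.
\end{definition}

\subsection{Universal objects}

\subsubsection{Existence and construction}

Let $\phe:X\dra G$ be defined on the open set $X'$. The differences
$\phe(x)-\phe(y)$ generate a closed, smooth, connected subgroup
$G_\phe\subset G$. For large $n$ it is the image of $(X')^{2n}$ under
$\sum_i\bigl(\phe(x_i)-\phe(y_i)\bigr)$, see \cite[$\mathrm{VI_B}$, \S7]{SGA3}.
We say that $\phe$ \emph{generates} $G$ if $G_\phe=G$. In that case a
homomorphism of torsors $h$ with source $G$ is determined by $h\circ\phe$.

In general a translate of $\phe$ maps into $G_\phe$ and generates it.
Shrinking the target in this way does not change $\sF(\phe)$, by
Lemma~\ref{formal}(a).

\begin{proposition}\label{key}
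If $\phe:X\dra G$ generates $G$, then $\tau_\phe$ is an isomorphism of $L^\vee$
onto $\sF(\phe)$.
\end{proposition}

\begin{proof}
The kernel of $\tau_\phe$ is $(L/N)^\vee$ for a subgroup scheme $N\subset L$.
The group $G/N$ has affine part $L/N$, and the induced map $\psi:X\dra G/N$ has
$\tau_\psi=0$. By Lemma \ref{formal}(c), $\psi$ is a morphism. It generates
$G/N$, which is thus an image of $X^{2n}$ and hence proper. So the smooth
connected affine group $L/N$ is trivial.
\end{proof}

Call $u:X\dra G$ \emph{full} if it generates $G$ and $\alb=\rho\circ u$ for a
homomorphism of torsors $\rho$. Then $\ol u:X\to G/L$ and $\alb$ factor through
each other, and both generate their targets. So $\rho$ identifies $G/L$ with
$\Alb(X)$.

\begin{proposition}\label{univ}
A full map $u:X\dra G$ is universal for $\Mr_{\sF(u)}(X)$, and $G$ is dual to
$[\sF(u)\to\Picor]$.
\end{proposition}

\begin{proof}
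By Proposition \ref{key} and Lemma \ref{class}, the pair $(\tau_u,\ol u^*)$ is
an isomorphism from $[L^\vee\to A^\vee]$ to $[\sF(u)\to\Picor]$.

Let $\phe:X\dra H$ satisfy $\sF(\phe)\subset\sF(u)$. After a translation,
$u'=(u,\phe)$ maps into the subgroup $G'\subset G\times H$ that it generates.
The map $u':X\dra G'$ is full, and $\sF(u')=\sF(u)+\sF(\phe)=\sF(u)$.

Consider the projection $\pi:G'\to G$. It is an isomorphism on abelian
quotients, since both are $\Alb(X)$. On affine parts it is dual to
$\tau_{u'}^{-1}\circ\tau_u$, an isomorphism by Proposition \ref{key}. So $\pi$
is an isomorphism, and $G'$ is the graph of a homomorphism $h:G\to H$ with
$\phe=h\circ u$. It is unique because $u$ generates $G$.
\end{proof}

\begin{proposition}\label{exist}
Every dual-algebraic formal subgroup $\sF\subset\Divor$ equals $\sF(u)$ for
some full map $u$.
\end{proposition}

\begin{proof}
An embedding $\sF^\vee\subset\Lin_S$ gives an epimorphism
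$\tau:\Lin_S^\vee\to\sF$. Put $\sD=\tau(\iota)$ and $A=\Alb(X)$. The class of
$\sD$ lies in $\Picor(S)=A^\vee(S)$. So there is an extension $E$ of $A_S$ by
$\Gm$ such that $\alb^*E$ is the $\Gm$-torsor of $\sO(\sD)$. For a $k$-scheme
$T$ let
\[ H(T)=\{(a,e)\in A(T)\times E(T_S)\mid e\text{ lies above }a_S\}. \]
The kernel of $H\to A$ is $\Lin_S$. As $S$ is finite, $A$ is covered by open
sets $T$ such that the torsor $E$ is trivial over $T_S$. Hence $H\to A$ has
local sections. So $H$ is a group with affine part $\Lin_S$, and $\iota_*H=E$.

The rational section $1$ of $\sO(\sD)$ is a morphism $X'_S\to E$ above $\alb$,
for some dense open $X'\subset X$. In other words it is a morphism
$\phe:X'\to H$ with $\ol\phe=\alb$. Lemma \ref{class} gives
$\tau_\phe(\iota)=\sD$, so $\tau_\phe=\tau$ by Lemma \ref{LS}(a). Thus
$\sF(\phe)=\sF$. We obtain $u$ by shrinking the target to $H_\phe$.
\end{proof}

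Propositions \ref{univ} and \ref{exist} prove Theorem \ref{A} for algebraically
closed $k$.

\subsubsection{Descent of the base field}\label{descent}

For perfect $k$, the category $\Mr_\sF(X)$ consists by definition of the
rational maps to $k$-torsors whose base change lies in
$\Mr_{\sF_{\kb}}(X_{\kb})$. The descent is the usual one, as in
\cite[V, No.~22]{Se3}.

\begin{proof}[Proof of Theorem \ref{A}]
The universal map $u:X_{\kb}\dra G$ is defined over a finite Galois extension
$k'/k$. Each conjugate $u^\sigma$ is universal too, so $u^\sigma=h_\sigma\circ
u$ for a unique isomorphism of torsors $h_\sigma:G\to G^\sigma$. By uniqueness
the $h_\sigma$ are defined over $k'$ and satisfy the cocycle condition. As $G$
is quasi-projective, they descend $G$ to a torsor $\Alb^{(1)}_\sF(X)$ and $u$
to a map into it. Their linear parts descend $G$ to the group
$\Alb^{(0)}_\sF(X)$ acting on this torsor.

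For $\phe$ in $\Mr_\sF(X)$, the factorization through $u$ over $\kb$ is unique,
hence Galois invariant, hence defined over $k$. The isomorphism
$(\tau_u,\ol u^*)$ is functorial and unchanged by translations, so it descends
as well.
\end{proof}

\section{Albanese with modulus}\label{s3}

Write $D=\sum_q n_qD_q$, where $q$ runs over the points of codimension $1$ of
$X$. Let $v_q$ be the valuation at $q$, and let $e_q=\max(n_q-1,0)$ be the
multiplicity of $D-D_\red$.

\subsection{Filtrations of the Witt group}

Suppose $\chr(k)=p>0$, and let $\Fr$ and $\Ver$ be the Frobenius and the
Verschiebung. At each $q$ we have Brylinski's filtration \cite{Br} and its
saturation \cite[2.2]{KR2}. For $n\geq0$ these are the $W(k)$-submodules of
$W_r(K)$ given by
\[ \fil_n=\{(w_0,\dots,w_{r-1})\mid p^{r-1-i}v_q(w_i)\geq-n\text{ for all }i\},
   \qquad \filf_n=\sum_{j\geq0}\Fr^j\fil_n . \]
Both are $W_r(\sO_{X,q})$ for $n=0$. We have
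\begin{equation}\label{root}
 \Fr w\in\fil_n\ \Rightarrow\ w\in\fil_{\lfloor n/p\rfloor},\qquad\quad
 \Fr w\in\filf_n\ \Rightarrow\ w\in\filf_n .
\end{equation}
The first implication is clear. For the second, write $\Fr w=a+\Fr b$ with
$a\in\fil_n$ and $b\in\filf_n$, and apply the first to $w-b$. Put
\[ M_r=\{w\in\PP(W_r)\mid\text{the germ of $w$ at each $q$ comes from }
   \filf_{e_q}\}. \]
In the notation of \cite{Ru2} this is
$\Gamma\bigl(X,\filf_{D-D_\red}W_r(\sK_X)/W_r(\sO_X)\bigr)$.

We use Serre's map \cite[\S7]{Se2}
\[ \delta:W_r(K)\to\Omega^1_K,\qquad
   \delta(w)=\sum_i w_i^{\,p^{r-1-i}-1}\,dw_i . \]
It is additive and Frobenius-semilinear over $W(k)$, and its kernel is
$\Fr W_r(K)$. (If $\delta w=0$, then applying the Cartier operator $r-1$ times
gives $dw_0=0$. So $w\in\Fr W_r(K)+\Ver W_{r-1}(K)$, and one concludes by
induction on $r$.)

\begin{proposition}\label{finite}
$M_r$ is finitely generated over $W(k)[\Fr]$.
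\end{proposition}

\begin{proof}
Let $B=\{w\in W_r(K)\mid w\in\filf_{e_q}\text{ at each }q\}$. The cokernel of
$B\to M_r$ embeds in $H^1(X,W_r(\sO_X))$, which has finite length over $W(k)$.
So it suffices to treat $B$.

Let $B_N$ consist of the $w\in B$ that lie in $\fil_N$ at each $q$. These
submodules exhaust $B$. Each has finite length, because the graded pieces of
its $\Ver$-filtration embed semilinearly in $\Gamma(X,\sO_X(ND))$.

The map $\delta$ kills the image of $\Fr$, and
$f^{p^j-1}df=f^{p^j}\,d\log f$. So for $w\in B$ the form $\delta w$ has a pole
of order at most $e_q+1=n_q$ at each $q$ in $D$, and no other pole. Hence
$\delta(B)$ lies in the finite-dimensional space $\Gamma(X,\Omega^1_X(D))$, and
$\delta(B)=\delta(B_{N_0})$ for some $N_0$.

Let $w\in B_N$ with $N>N_0$. Then $w=w'+\Fr w''$ with $w'\in B_{N_0}$ and
$w''\in W_r(K)$. Since $\Fr w''\in B_N$, the implications \eqref{root} give
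$w''\in B_{\lfloor N/p\rfloor}$. By induction on $N$, the module $B_{N_0}$
generates $B$.
\end{proof}

\subsection{Albanese with modulus}

\subsubsection{Existence and construction}

In this No.\ the field $k$ is algebraically closed.

\begin{definition}[{\cite[\S3]{KR2}}]\label{defmod}
Let $L$ be an affine group, the product of a torus and a unipotent group $U$.
If $\chr(k)=p$, embed $U$ in a finite product of groups $W_{r_i}$. If
$\chr(k)=0$, identify $U$ with $\Ga^s$ and read $\filf_n$ as
$\{f\in K\mid v_q(f)\geq-n\}$. Let $l\in L(K)$ represent $\ell\in\PP(L)$ at
$q$, and let $u_i$ be the components of its image in $U(K)$. Put
$\modu_q(\ell)=0$ if $l\in L(\sO_{X,q})$, and otherwise
\[ \modu_q(\ell)=1+\min\{n\geq0\mid u_i\in\filf_n\text{ for all }i\}. \]
This does not depend on the choices \cite[Thm.~3.3]{KR2}. The \emph{modulus} of
$\ell$ is $\modu(\ell)=\sum_q\modu_q(\ell)D_q$, and that of a rational map is
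$\modu(\phe)=\modu(\ell_\phe)$.
\end{definition}

\begin{remark}
Independence of the embedding is already needed to state Theorem \ref{B}. For
completeness, here is a direct argument. The Dieudonn\'e module
$\varinjlim_{\Ver}\Hom(U,W_r)$ is generated over $W(k)[\Fr,\Ver]$ by the
components of any embedding \cite[V, \S1, No.~4]{DG}. This ring preserves the
union of the groups $\filf_n$ in $\varinjlim_{\Ver}W_r(K)$. So it is enough to
see that $\Ver w\in\filf_n$ implies $w\in\filf_n$. Write $\Ver w=a+\Fr b$ with
$a\in\fil_n$ and $b\in\sum_{j<i}\Fr^j\fil_n$. As $b_0^p=-a_0$, both
$c=(b_0,0,\dots,0)$ and $\Fr c$ lie in $\fil_n$. In
$\Ver w=(a+\Fr c)+\Fr(b-c)$ both brackets are in the image of $\Ver$, and we
conclude by induction on $i$.
\end{remark}

\begin{lemma}\label{mono}
Let $\ell\in\PP(L)$ and $\ell'\in\PP(L')$.
\begin{itemize}
\item[\rm(a)] $\modu(\ell,\ell')=\max\bigl(\modu(\ell),\modu(\ell')\bigr)$.
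\item[\rm(b)] For a homomorphism $f$ of affine groups with source $L$ we have
$\modu(f\ell)\leq\modu(\ell)$, with equality if $f$ is a closed immersion.
\item[\rm(c)] If $\sF(\ell)\subset\sF(\ell')$, then
$\modu(\ell)\leq\modu(\ell')$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use the product of the two embeddings. For the equality in (b),
restrict an embedding of the target (in characteristic $0$, extend a basis).
Applied to the graph of an arbitrary $f$, this gives
$\modu(\ell)=\modu(\ell,f\ell)\geq\modu(f\ell)$.

(c) The fibre product of $\tau_\ell$ and $\tau_{\ell'}$ is a formal subgroup of
$(L\times L')^\vee$. So it is dual to a quotient $Q$ of $L\times L'$, which is
again an affine group. Let $f:L\to Q$ and $f':L'\to Q$ be dual to the two
projections. Then $\tau_{f\ell}=\tau_{f'\ell'}$, so $f\ell=f'\ell'$ by
Lemma \ref{formal}. The hypothesis says that $Q^\vee\to L^\vee$ is an
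epimorphism, so $f$ is a closed immersion. Therefore
$\modu(\ell)=\modu(f\ell)=\modu(f'\ell')\leq\modu(\ell')$.
\end{proof}

\begin{definition}\label{defF}
Let $\FD\subset\Divc$ be the formal subgroup generated by the groups
$\sF(\ell)$, where $\ell$ runs over
\begin{itemize}
\item the divisors supported on $D$, regarded as elements of $\PP(\Gm)$;
\item $M=\Gamma\bigl(X,\sO_X(D-D_\red)/\sO_X\bigr)\subset\PP(\Ga)$, if
$\chr(k)=0$;
\item $M_r\subset\PP(W_r)$ for all $r\geq1$, if $\chr(k)=p$.
\end{itemize}
Put $\FDor=\FD\cap\Divor$.
\end{definition}

The list consists exactly of the principal parts of modulus $\leq D$ with
values in $\Gm$, $\Ga$ or $W_r$ respectively. The group $\FD$ is the one of
\cite[Def.~3.14]{Ru2}. Indeed, the Cartier pairings for $\Ga$ in characteristic
$0$ and for $W_r$ are $\exp(vw)$ and the Artin--Hasse exponential $\Exp(vw,1)$
\cite[V, \S4, No.~4]{DG}. So the \'etale part of $\FD$ is the group of divisors
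supported on $D$, and its infinitesimal part is
\[ \exp\bigl(\widehat{\mathbb G}_{\mathrm a}\otimes_k M\bigr)
   \qquad\text{or}\qquad
   \Exp\Bigl(\sum_{r>0}{}_r\widehat W\otimes_{W(k)}M_r,\,1\Bigr),
   \quad\text{where }{}_r\widehat W=W_r^\vee . \]

\begin{proposition}\label{single}
There is a principal part $\ell_D$ with $\modu(\ell_D)\leq D$ and
$\sF(\ell_D)=\FD$. Consequently $\FD$ is dual-algebraic, and for every
principal part $\ell$
\[ \modu(\ell)\leq D\iff\sF(\ell)\subset\FD . \]
\end{proposition}

\begin{proof}
Suppose $\chr(k)=p$, and choose $m\geq1$ with $p^m>e_q$ for all $q$. We first
show that $M_m$ alone suffices in Definition \ref{defF}. As $\Ver$ is a closed
immersion, it changes neither $\sF(w)$ nor $\modu(w)$. This disposes of $r<m$.
For $r>m$, truncation gives an exact sequence
\[ 0\to\PP(W_m)\xrightarrow{\ \Ver^{r-m}\ }\PP(W_r)\to\PP(W_{r-m}). \]
By the choice of $m$, truncation sends $\filf_{e_q}$ into $W_{r-m}(\sO_{X,q})$
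for each $q$. As $X$ is normal, it kills $M_r$. So $M_r=\Ver^{r-m}M_m$.

Let $D_1,\dots,D_t$ be the components of $D$. By Proposition \ref{finite} there
are generators $w_1,\dots,w_s$ of $M_m$ over $W(k)[\Fr]$. Put
\[ \ell_D=(D_1,\dots,D_t,w_1,\dots,w_s)\in\PP(\Gm^t\times W_m^s). \]
If $\chr(k)=0$, use $\Ga$ and a basis of $M$ instead. Then
$\modu(\ell_D)\leq D$ and $\sF(\ell_D)\subset\FD$. Each divisor supported on
$D$, and each element of $M_m$ or $M$, is the image of $\ell_D$ under a
homomorphism of groups. Hence $\sF(\ell_D)=\FD$ by Lemma \ref{formal}(a).

If $\sF(\ell)\subset\FD$, then $\modu(\ell)\leq\modu(\ell_D)\leq D$ by
Lemma \ref{mono}(c). Conversely, let $\ell\in\PP(L)$ have modulus $\leq D$.
Embed $L$ in a product of groups $\Gm$ and $\Ga$ or $W_r$, as in
Definition \ref{defmod}. The components of $\ell$ have modulus $\leq D$, so
they occur in Definition \ref{defF}. By Lemma \ref{formal}(a) and (b),
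$\sF(\ell)\subset\FD$.
\end{proof}

\subsubsection{Descent of the base field}

For perfect $k$, the modulus is defined by base change to $\kb$, and $\FD$ is
the descent of the Galois-stable group $\sF_{X_{\kb},D_{\kb}}$.

The formula above for its infinitesimal part remains valid over $k$, because
$M$ and $M_r$ commute with finite extensions $k'/k$. For $M$ this is clear. For
$M_r$, d\'evissage along $\Ver$ shows that the exact functor
$-\otimes_{W(k)}W(k')$ carries $\PP(W_r)$ and
$\bigoplus_qW_r(K)/W_r(\sO_{X,q})$ to the corresponding modules for $X_{k'}$,
and respects $\fil_n$. It respects $\filf_n$ as well, since $\Fr$ is bijective
on $W(k')$.

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{single} over $\kb$. It shows that $\FD$, and hence its
subgroup $\FDor$, is dual-algebraic. Together with Lemma \ref{class}, it shows
that $\Mr(X,D)=\Mr_\sF(X)$ for $\sF=\FDor$. Now apply Theorem \ref{A}.
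\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[BK]{BK} F. Binda, A. Krishna,
\emph{Zero cycles with modulus and zero cycles on singular varieties},
arXiv:1512.04847.

\bibitem[BMS]{BMS} F. Binda, A. Merici, S. Saito,
\emph{Derived log Albanese sheaves}, arXiv:2107.00984.

\bibitem[Br]{Br} J.-L. Brylinski,
\emph{Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de
surfaces}, Ann. Inst. Fourier \textbf{33} (1983), no.~3, 23--38.

\bibitem[Dl]{Dl} P. Deligne, \emph{Th\'eorie de Hodge III},
Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[Dm]{Dm} M. Demazure, \emph{Lectures on $p$-divisible groups},
Lecture Notes in Math. \textbf{302}, Springer, 1972.

\bibitem[DG]{DG} M. Demazure, P. Gabriel, \emph{Groupes alg\'ebriques, Tome I},
North-Holland, 1970.

\bibitem[FW]{FW} G. Faltings, G. W\"ustholz,
\emph{Einbettungen kommutativer algebraischer Gruppen und einige ihrer
Eigenschaften}, J. reine angew. Math. \textbf{354} (1984), 175--205.

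\bibitem[Gr]{Gr} A. Grothendieck,
\emph{Les sch\'emas de Picard: propri\'et\'es g\'en\'erales},
S\'eminaire Bourbaki, exp.~236 (1961/62).

\bibitem[KR1]{KR1} K. Kato, H. Russell,
\emph{Albanese varieties with modulus and Hodge theory},
Ann. Inst. Fourier \textbf{62} (2012), 783--806.

\bibitem[KR2]{KR2} K. Kato, H. Russell,
\emph{Modulus of a rational map into a commutative algebraic group},
Kyoto J. Math. \textbf{50} (2010), 607--622.

\bibitem[Lg]{Lg} S. Lang, \emph{Abelian varieties}, Interscience, 1959.

\bibitem[\"On]{On} H. \"Onsiper,
\emph{Generalized Albanese varieties for surfaces in characteristic $p>0$},
Duke Math. J. \textbf{59} (1989), 359--364.

\bibitem[Oo]{Oo} F. Oort, \emph{Commutative group schemes},
Lecture Notes in Math. \textbf{15}, Springer, 1966.

\bibitem[Ru1]{Ru1} H. Russell, \emph{Generalized Albanese and its dual},
J. Math. Kyoto Univ. \textbf{48} (2008), 907--949.

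\bibitem[Ru2]{Ru2} H. Russell,
\emph{Albanese varieties with modulus over a perfect field},
Algebra Number Theory \textbf{7} (2013), 853--892; arXiv:0902.2533.

\bibitem[Ru3]{Ru3} H. Russell,
\emph{Geometric class field theory with bounded ramification},
arXiv:1211.0883.

\bibitem[Se1]{Se1} J.-P. Serre,
\emph{Morphismes universels et vari\'et\'e d'Albanese},
S\'eminaire Chevalley, exp.~10 (1958/59).

\bibitem[Se2]{Se2} J.-P. Serre,
\emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$},
Symposium internacional de topolog\'{\i}a algebraica, Mexico, 1958, 24--53.

\bibitem[Se3]{Se3} J.-P. Serre,
\emph{Groupes alg\'ebriques et corps de classes}, Hermann, 1959.

\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck,
\emph{Sch\'emas en groupes I},
Lecture Notes in Math. \textbf{151}, Springer, 1970.

\end{thebibliography}
\end{document}
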